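\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}
\title{On a multivariable $q$-analogue of the Hankel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koornwinder and Swarttouw showed that Jackson's third $q$-Bessel function is the kernel of a unitary involution on a geometric progression. We extend their theorem to any number of variables, with an additional free parameter $t$. The kernel is a basic hypergeometric series in Macdonald polynomials with two vector arguments. We find all complex orders for which the orthogonality relations hold, and we obtain a formula of Weber--Schafheitlin type. As $q\uparrow1$ the transform converges strongly in $L^2$ to Macdonald's Hankel transform for Jack polynomials. In one variable this turns a formal limit of Koornwinder and Swarttouw into a theorem. As $q\downarrow0$, for suitable parameters, the transform becomes the Fourier transform of bi-invariant functions on rectangular $p$-adic matrices.
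\end{abstract}
\maketitle

\section{Introduction}

The \emph{Hankel transform}
\begin{equation}\label{hankel}
g(x)=\int_0^\infty J_\al(2\sqrt{xy})\,f(y)\,dy,\qquad \al>-1,
\end{equation}
is a unitary involution of $L^2(0,\infty)$. Two of its generalizations concern us here. The first has as its kernel Jackson's third (or Hahn--Exton) $q$-Bessel function
\[
\varphi_b(u):=\frac{(b;q)_\infty}{(q;q)_\infty}\,{}_1\phi_1(0;b;q,qu),\qquad b=q^{\al+1},
\]
in the notation of \cite{GR}. Koornwinder and Swarttouw \cite[Proposition 2.6]{KS} proved that
\begin{equation}\label{KS}
\sum_{\nu\in\ZZ}b^\nu\,\varphi_b(q^{\la+\nu})\,\varphi_b(q^{\mu+\nu})=b^{-\la}\delta_{\la\mu},
\qquad \la,\mu\in\ZZ,\quad 0<|b|<1,
\end{equation}
and recovered Hankel's inversion formula from it by a formal limit $q\uparrow1$. Later work in one variable includes an addition formula \cite{KoSw}, a $q$-Dunkl transform \cite{BB}, and the scheme of transforms of Koelink and Stokman \cite{KoSt}, which contains \eqref{KS} as a limit case. Groenevelt \cite{Gro} found orthogonal $q$-Bessel functions on $\ZZ^n$. These are nested products of one-variable functions, and their orthogonality follows by iterating \eqref{KS}.

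The second generalization is Herz's Hankel transform for functions of a matrix argument \cite{Herz}. Macdonald \cite[\S8]{M1} extended its radial part, partly conjecturally, to an arbitrary Jack parameter. The kernel is then a series ${}_0F_1(x,y)$ in Jack polynomials. Baker and Forrester \cite{BF1} and Brennecken \cite{Br} developed this theory and its relation to the Dunkl transform of type $B$.

Basic hypergeometric series in Macdonald polynomials with two vector arguments were introduced by Macdonald \cite{M2} and Kaneko \cite{Kan}, and Chen \cite{Chen} recently characterized them by $q$-difference equations. The manuscript \cite{M2} has a $q$-Laplace transform, but we know of no Hankel transform in this setting.

This paper supplies one. Fix $n\ge1$ and $0<q,t<1$. Let $\La$ be the set of $\la\in\ZZ^n$ with $\la_1\ge\dots\ge\la_n$, and let $\La^+$ be the subset of partitions, where $\la_n\ge0$. Put $|\la|=\sum\la_i$, $n(\la)=\sum(i-1)\la_i$, and
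\begin{equation}\label{w}
\begin{gathered}
\pt\la:=(q^{\la_1}t^{n-1},q^{\la_2}t^{n-2},\dots,q^{\la_n}),\\
w(\la):=t^{2n(\la)}\prod_{i<j}
\frac{(t^{j-i+1},qt^{j-i};q)_{\la_i-\la_j}}{(t^{j-i},qt^{j-i-1};q)_{\la_i-\la_j}}.
\end{gathered}
\end{equation}
Let $P_\ka(x)=P_\ka(x;q,t)$ be the monic Macdonald polynomials in $n$ variables, and let $c'_\ka=\prod_{(i,j)\in\ka}(1-q^{\ka_i-j+1}t^{\ka'_j-i})$. Our $q$-Bessel kernel is
\begin{equation}\label{Jdef}
J_b(x,y):=\sum_{\ka\in\La^+}\;\prod_{i=1}^n
\frac{(-1)^{\ka_i}q^{\ka_i(\ka_i+1)/2}\,(bq^{\ka_i}t^{n-i};q)_\infty}{(qt^{n-i};q)_\infty}
\cdot\frac{P_\ka(x)\,P_\ka(y)}{c'_\ka\,P_\ka(\pt0)}.
\end{equation}
The main result, Proposition \ref{main}, is that
\begin{equation}\label{orth}
\sum_{\nu\in\La}w(\nu)\,b^{|\nu|}\,J_b(\pt\la,\pt\nu)\,J_b(\pt\mu,\pt\nu)
=\frac{\delta_{\la\mu}}{w(\la)\,b^{|\la|}}\qquad(\la,\mu\in\La)
\end{equation}
holds if $0<|b|<1$ or $b\in\{1,q^{-1},q^{-2},\dots\}$, and for no other $b\ne0$. For $n=1$ we have $w=1$ and $J_b(x,y)=\varphi_b(xy)$, so \eqref{orth} becomes \eqref{KS}.

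We prove \eqref{orth} in \S2. In \S3 we write it as a transform pair and state its strong convergence, as $q\uparrow1$, to Macdonald's Hankel transform. We know of no earlier proof of this convergence even for $n=1$. In \S4 we extend the $q$-Weber--Schafheitlin formula of \cite{KS}, and \S5 treats the limit $q\downarrow0$. The proof of the limit theorem of \S3 is in Appendix A.

Two ideas are borrowed. Multiplying a generating function by its reflection is the method of \cite{KS}. Combining the $q$-binomial theorem for Macdonald polynomials with their evaluation symmetry is a device used by Baker and Forrester \cite{BF2} and by Warnaar \cite{War}. Other torus integrals of a product of two Macdonald polynomials were evaluated by Cherednik \cite{Ch} and by Albion, Rains and Warnaar \cite{ARW}.

\section{Generating function and orthogonality for $q$-Bessel kernels}

Put $\tau:=t^{n-1}$. For $x\in\CC^n$ let $\|x\|:=\max|x_i|$, let $e_r(x)$ be the elementary symmetric polynomials, and put
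\[
E(x):=\prod_{i=1}^n(x_i;q)_\infty .
\]
Expressions such as $x^{-1}$ and $d/x$ are taken coordinatewise. For $\la\in\La$ and $m\in\ZZ$ write $\la+m:=(\la_1+m,\dots,\la_n+m)$ and $\la^*:=(-\la_n,\dots,-\la_1)$. For $\ka\in\La^+$ put
\[
[a]_\ka:=\prod_{i=1}^n(at^{n-i};q)_{\ka_i},\qquad
\{u,v\}_\ka:=\prod_{i=1}^n\prod_{j=0}^{\ka_i-1}(u-vq^jt^{1-i}),\qquad
\ga_\ka:=\frac{w(\ka)}{[q]_\ka}.
\]
Thus $E(a\pt0)=[a]_\ka E(a\pt\ka)$, and
\begin{equation}\label{braces}
\{1,a\tau\}_\ka=[a]_\ka,\qquad
\{0,q\}_\ka=(-1)^{|\ka|}\,q^{\sum\ka_i(\ka_i+1)/2}\,t^{-n(\ka)}.
\end{equation}

We need four known facts about Macdonald polynomials. See \cite[Ch.~VI]{Mac}, and also \cite{Nou}.

\smallskip
(a) The polynomial $P_\ka$ is symmetric and homogeneous of degree $|\ka|$. Its coefficients are nonnegative, that of $x^\ka$ is $1$, and $P_{\ka+1}=e_nP_\ka$ \cite[VI, (4.17), (7.13$'$)]{Mac}. The last rule defines $P_\la$ for all $\la\in\La$. The $P_\la$ with $\la_n\ge m$ form a basis of $e_n^m$ times the symmetric polynomials. We have
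\[
P_\la(\pt0)=t^{n(\la)}\prod_{i<j}\frac{(t^{j-i+1};q)_{\la_i-\la_j}}{(t^{j-i};q)_{\la_i-\la_j}},
\qquad
c'_\ka=[q]_\ka\prod_{i<j}\frac{(qt^{j-i-1};q)_{\ka_i-\ka_j}}{(qt^{j-i};q)_{\ka_i-\ka_j}}
\]
(see \cite[VI, \S6]{Mac} and \cite[\S2]{ARW}), so that
\begin{equation}\label{gamma}
\ga_\ka=t^{n(\ka)}P_\ka(\pt0)/c'_\ka .
\end{equation}

(b) The normalized polynomials $R_\la:=P_\la/P_\la(\pt0)$ satisfy Koornwinder's symmetry \cite[VI, (6.6)]{Mac}
\begin{equation}\label{sym}
R_\la(\pt\mu)=R_\mu(\pt\la).
\end{equation}
This extends from $\La^+$ to $\La$, since replacing $\la$ by $\la+1$ multiplies both sides by $q^{|\mu|}$.

(c) Let $\sigma$ be the probability measure on the torus $|x_1|=\dots=|x_n|=1$ with density proportional to $\prod_{i\ne j}(x_i/x_j;q)_\infty/(tx_i/x_j;q)_\infty$. It is invariant under $x\mapsto x^{-1}$. We have $P_\la(x^{-1})=P_{\la^*}(x)$, and by \cite[VI, (9.5) and \S9, Example 1]{Mac}
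\begin{equation}\label{torus}
\int R_\la(x)\,R_\mu(x^{-1})\,d\sigma(x)=\frac{\delta_{\la\mu}}{w(\la)}.
\end{equation}
So the $R_\la$ form an orthogonal basis of the space $L^2_s(\sigma)$ of symmetric functions in $L^2(\sigma)$.

(d) By \eqref{gamma}, the $q$-binomial theorem \cite[Theorem 3.5]{Kan}, \cite[(2.2)]{M2} reads
\begin{equation}\label{binom}
\sum_{\ka\in\La^+}\ga_\ka\,\{u,v\}_\ka\,R_\ka(x)=\frac{E(vx)}{E(ux)},\qquad |u|\,\|x\|<1.
\end{equation}
The convergence is absolute and locally uniform in $x$. For $(u,v)=(1,0)$ this holds because all terms have nonnegative coefficients. The general case follows since $\{u,v\}_\ka=O(r^{|\ka|})$ for every $r>|u|$.

\smallskip
From \eqref{w} and (a) we read off that
\begin{equation}\label{shift}
w(\la+m)=\tau^{nm}w(\la),\qquad R_{\la+m}=\tau^{-nm/2}e_n^m\,R_\la ,
\end{equation}
and that, with $C=C(q,t,n)$,
\begin{equation}\label{bounds}
C^{-1}\le t^{-2n(\la)}w(\la)\le C,\qquad |R_\ka(x)|\le(\|x\|/\tau)^{|\ka|}\quad(\ka\in\La^+).
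\end{equation}
We will also use the following \emph{uniqueness principle}: an entire function on $\CC^n$ which vanishes at all $\pt\ka$, $\ka\in\La^+$, is zero. To see this, apply the identity theorem in $x_1$, then in $x_2$, and so on.

By \eqref{braces} and \eqref{gamma}, the definition \eqref{Jdef} can be written as
\begin{equation}\label{J}
J_b(x,y)=\frac1{E(q\pt0)}\sum_{\ka\in\La^+}\ga_\ka\,\{0,q\}_\ka\,E(b\pt\ka)\,R_\ka(x)\,R_\ka(y).
\end{equation}

\begin{proposition}
The series \eqref{J} converges absolutely and locally uniformly to an entire function of $(b,x,y)$, and $J_b(x,y)=J_b(y,x)$.
\end{proposition}

\begin{proof}
We have $[q]_\ka\ge E(q\pt0)$ and $\sum\ka_i^2\ge|\ka|^2/n$. By \eqref{braces} and \eqref{bounds} the general term is therefore at most a constant times
\[
(-|b|;q)_\infty^n\;q^{|\ka|^2/(2n)}\,\bigl(\|x\|\,\|y\|/\tau^2\bigr)^{|\ka|}
\]
in absolute value. Each term is symmetric in $x$ and $y$.
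\end{proof}

The proof of \eqref{KS} in \cite{KS} uses a symmetry between the order and the argument of $\varphi_b$. Here the order is a scalar and the arguments are vectors. The next lemma takes the place of that symmetry.

\begin{lemma}\label{key}
Let $0<|d|<1$, $a\in\CC$ and $m\in\ZZ$, with $|a|q^m<1$. Let $f=e_n^mg$, where $g$ is symmetric and analytic on a polydisc $\|x\|<r$ with $r>1$. Then
\begin{equation}\label{keyeq}
\int f(x)\,\frac{E(a\tau d/x)}{E(d/x)}\,d\sigma(x)
=\frac{E(a\pt0)}{E(q\pt0)}\sum_{\ka\in\La^+}\ga_\ka\,\{a,q\}_\ka\,f(d\pt\ka),
\end{equation}
and the series converges absolutely.
\end{lemma}

\begin{proof}
First let $f=R_\nu$ with $\nu_n\ge m$. Expand the quotient on the left by \eqref{binom} with $(u,v)=(1,a\tau)$, and apply \eqref{torus}. The left side becomes $d^{|\nu|}[a]_\nu/[q]_\nu$ if $\nu\in\La^+$, and $0$ otherwise.

On the right, $R_\nu(d\pt\ka)=d^{|\nu|}R_\ka(\pt\nu)$ by \eqref{sym}. Since $|a|\,\|\pt\nu\|=|a|q^{\nu_n}<1$, formula \eqref{binom} with $(u,v)=(a,q)$ sums the right side to
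\[
d^{|\nu|}\,\frac{E(a\pt0)\,E(q\pt\nu)}{E(q\pt0)\,E(a\pt\nu)}.
\]
For $\nu\in\La^+$ this equals $d^{|\nu|}[a]_\nu/[q]_\nu$. For $\nu_n<0$ it vanishes, because $E(q\pt\nu)$ has the factor $(q^{\nu_n+1};q)_\infty$. Hence \eqref{keyeq} holds whenever $g$ is a symmetric polynomial.

The points $d\pt\ka$ lie in the unit polydisc, and $|e_n(d\pt\ka)|^m$ is a constant times $q^{m|\ka|}$. Moreover $\sum\ga_\ka|\{a,q\}_\ka|\,q^{m|\ka|}<\infty$, by the absolute convergence of \eqref{binom} at $x=q^m\pt0$. So both sides of \eqref{keyeq} are continuous in $g$ for the supremum norm on $\|x\|\le1$. The Taylor polynomials of $g$ are symmetric and converge to $g$ in that norm.
\end{proof}

Take $a=0$ and $f(x)=R_\la(x)R_\nu(x)E(bx/d)$ in the lemma. By \eqref{sym},
\[
f(d\pt\ka)=d^{|\la|+|\nu|}\,E(b\pt\ka)\,R_\ka(\pt\la)\,R_\ka(\pt\nu).
\]
Comparison with \eqref{J} gives the integral representation
\begin{equation}\label{intrep}
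d^{|\la|+|\nu|}\,J_b(\pt\la,\pt\nu)=\int R_\la(x)\,R_\nu(x)\,\frac{E(bx/d)}{E(d/x)}\,d\sigma(x).
\end{equation}
After the substitution $x\mapsto x^{-1}$, the right side is a Fourier coefficient for the orthogonal basis in (c). This proves the following.

\begin{proposition}
For $b\in\CC$, $0<|d|<1$ and $\la\in\La$ we have, in $L^2_s(\sigma)$,
\begin{equation}\label{gen}
R_\la(x^{-1})\,\frac{E(bd^{-1}x^{-1})}{E(dx)}
=\sum_{\nu\in\La}w(\nu)\,d^{|\la|+|\nu|}\,J_b(\pt\la,\pt\nu)\,R_\nu(x).
\end{equation}
\end{proposition}

For $n=1$ this is the generating function \cite[(2.8)]{KS}. Now take \eqref{gen} once with $(b,x)$ replaced by $(a,x^{-1})$ and once with $\la$ replaced by $\mu$. Multiply the two and integrate. For $a,b\in\CC$ and $c=d^2$, Parseval's formula gives
\begin{multline}\label{pars}
\sum_{\nu\in\La}w(\nu)\,c^{|\nu|}\,J_a(\pt\la,\pt\nu)\,J_b(\pt\mu,\pt\nu)\\
=d^{-|\la|-|\mu|}\int R_\la(x)\,R_\mu(x^{-1})\,
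\frac{E(ax/d)\,E(bd^{-1}x^{-1})}{E(d/x)\,E(dx)}\,d\sigma(x).
\end{multline}
The series converges absolutely by the Cauchy--Schwarz inequality. When $a=b=c$ the four infinite products cancel, which leads to the main result.

\begin{proposition}\label{main}
Let $n\ge1$, $0<q,t<1$ and $b\in\CC\setminus\{0\}$. If $|b|<1$ or $b\in\{1,q^{-1},q^{-2},\dots\}$, then for all $\la,\mu\in\La$
\[
\sum_{\nu\in\La}w(\nu)\,b^{|\nu|}\,J_b(\pt\la,\pt\nu)\,J_b(\pt\mu,\pt\nu)
=\frac{\delta_{\la\mu}}{w(\la)\,b^{|\la|}},
\]
with absolute convergence. For every other $b$ there is a $\la\in\La$ such that the terms of the series with $\mu=\la$ do not tend to zero.
\end{proposition}

\begin{proof}
For $|b|<1$ put $a=b=c$ in \eqref{pars} and use \eqref{torus}.

Next let $b=q^{1-m}$ with $m$ a positive integer. Substitute $\ga_\ka=w(\ka)E(q\pt\ka)/E(q\pt0)$ in \eqref{J}. The factor $E(b\pt\ka)$ vanishes unless $\ka_n\ge m$, so we may replace $\ka$ by $\ka+m$. This turns $E(q\pt\ka)E(q^{1-m}\pt\ka)$ into $E(q^{1+m}\pt\ka)E(q\pt\ka)$. By \eqref{braces} it multiplies $\{0,q\}_\ka$ by $(-1)^{nm}q^{m|\ka|+nm(m+1)/2}\tau^{-nm/2}$. Using \eqref{shift} for the remaining factors, we get
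\begin{multline}\label{reflect}
J_{q^{1-m}}(\pt\la,\pt\nu)\\
=(-1)^{nm}q^{nm(m+1)/2}\,\tau^{nm/2}\,q^{m(|\la|+|\nu|)}\,J_{q^{1+m}}(\pt{\la+m},\pt\nu).
\end{multline}
By the case $b=q^{1+m}$, the series for $b=q^{1-m}$ converges absolutely to
\[
\frac{q^{nm(m+1)}\,\tau^{nm}\,q^{2m|\la|}\,\delta_{\la\mu}}{w(\la+m)\,q^{(1+m)(|\la|+nm)}}
=\frac{\delta_{\la\mu}}{w(\la)\,q^{(1-m)|\la|}}.
\]

Finally, suppose that $|b|\ge1$ and that the terms tend to zero whenever $\mu=\la$. Take $\nu=(l,0,\dots,0)$ and let $l\to\infty$. By \eqref{bounds}, $w(\nu)|b|^{|\nu|}$ stays bounded away from zero, while $\pt\nu\to y^0:=(0,t^{n-2},\dots,t,1)$. Hence $J_b(\pt\la,y^0)=0$ for all $\la$. By the uniqueness principle $J_b(x,y^0)=0$ for all $x$. Separating homogeneous parts in \eqref{J} gives $E(b\pt\ka)R_\ka(y^0)=0$ for all $\ka\in\La^+$.

Choose $\ka=(s,\dots,s,0)$ with $|b|q^s<1$. (If $n=1$, then $y^0=0$ and $\ka=0$.) Then $R_\ka(y^0)>0$ by (a), and $E(b\pt\ka)$ is a nonzero multiple of $(b;q)_\infty$. So $(b;q)_\infty=0$, that is, $b\in\{1,q^{-1},\dots\}$.
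\end{proof}

\begin{remark}
Put $d=z$ and $b=z^2$. By \eqref{intrep}, $K_z(\la,\nu):=z^{|\la|+|\nu|}J_{z^2}(\pt\la,\pt\nu)$ is analytic for $|z|<1$, and \eqref{orth} becomes
\[
\sum_{\nu\in\La}w(\nu)\,K_z(\la,\nu)\,K_z(\mu,\nu)=\delta_{\la\mu}/w(\la).
\]
The left side of \eqref{gen} is a continuous $L^2_s(\sigma)$-valued function of $z$ in this disc. Hence the series converges uniformly on compact subsets. For $n=1$ this is exactly the statement of \cite[(2.11)]{KS}, and \eqref{reflect} is \cite[(2.6)]{KS} at lattice points.
\end{remark}

\begin{remark}
For $t=q$ the $P_\ka$ are Schur polynomials, and the Cauchy--Binet formula turns \eqref{Jdef} into
\[
J_b(x,y)=\mathrm{const}\cdot\frac{\det\bigl(\varphi_b(q^{1-n}x_iy_j)\bigr)_{i,j=1}^n}{\prod_{i<j}(x_i-x_j)(y_i-y_j)}.
\]
For this value of $t$, \eqref{orth} is the $n$th exterior power of \eqref{KS}.
\end{remark}

\section{The transform pair and its limit for $q\uparrow1$}

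Let $0<b<1$ and $z=\sqrt b$. Give $\La$ the weights
\[
W(\la):=J_b(0,0)\,w(\la)\,b^{|\la|},\qquad J_b(0,0)=E(b\pt0)/E(q\pt0).
\]
By (c), the map
\[
\cM f:=\sum_{\nu\in\La}w(\nu)\,z^{|\nu|}f(\nu)\,R_\nu
\]
is a constant multiple of a unitary map from $\ell^2(\La,W)$ onto $L^2_s(\sigma)$. It plays the role of the Mellin transform.

\begin{proposition}\label{pair}
The $q$-Hankel transform
\[
(Hf)(\la):=\sum_{\nu\in\La}w(\nu)\,b^{|\nu|}\,J_b(\pt\la,\pt\nu)\,f(\nu)
\]
is a self-adjoint unitary operator on $\ell^2(\La,W)$. Thus $g=Hf$ if and only if $f=Hg$. Moreover,
\begin{equation}\label{fe}
E(zx)\,(\cM Hf)(x)=E(z/x)\,(\cM f)(x^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
In the orthonormal basis of normalized point masses, $H$ has the matrix $\sqrt{w(\la)w(\nu)}\,K_z(\la,\nu)$. This matrix is real and symmetric, and its rows are orthonormal by Proposition \ref{main}. For $f$ supported at one point, \eqref{fe} is \eqref{gen} with $d=z$. The general case follows by continuity.
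\end{proof}

Now fix $k>0$ and $\al>-1$, and put
\begin{equation}\label{scaling}
t=q^k,\qquad b=q^{\al+1},\qquad \ep=1-q.
\end{equation}
As $q\uparrow1$, $P_\ka$ tends to the monic Jack polynomial $\tilde P_\ka$ with parameter $1/k$ \cite[VI, \S10]{Mac}. Also $c'_\ka/\ep^{|\ka|}$ tends to $h_\ka:=\prod_{(i,j)\in\ka}(\ka_i-j+1+k(\ka_j'-i))$. Up to normalization, Macdonald's Bessel kernel \cite[\S8]{M1} is
\[
\cJ(x,y):=\sum_{\ka\in\La^+}
\frac{(-1)^{|\ka|}}{\prod_i(\al+1+(n-i)k)_{\ka_i}}\,
\frac{\tilde P_\ka(x)\,\tilde P_\ka(y)}{h_\ka\,\tilde P_\ka(1,\dots,1)}.
\]
On the chamber $\cC:=\{0<x_1<\dots<x_n\}$ put
\[
\rho(x):=\prod_{j=1}^n\frac{\Gamma(k)\,x_j^\al}{\Gamma(jk)\,\Gamma(\al+1+(j-1)k)}\,\prod_{i<j}(x_j-x_i)^{2k},
\]
and put $\rho=0$ elsewhere. With the weight absorbed into the kernel, Macdonald's Hankel transform is
\begin{equation}\label{T}
(Tg)(x):=\int_{\cC}\rho(x)^{1/2}\,\cJ(x,y)\,\rho(y)^{1/2}\,g(y)\,dy,
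\end{equation}
defined at first for bounded $g$ of compact support. For $n=1$ it is \eqref{hankel}.

To compare $H$ with $T$ we turn sequences into step functions. The boxes
\[
B_\la:=\{x:\ q^{\la_i+1}<\ep x_i\le q^{\la_i}\ \text{for all } i\}
\]
are disjoint and have volume $q^{|\la|}$. Hence
\[
U_qf:=\sum_{\la\in\La}\bigl(q^{-|\la|}W(\la)\bigr)^{1/2}f(\la)\,1_{B_\la}
\]
is an isometry of $\ell^2(\La,W)$ into $L^2((0,\infty)^n)$. We regard $L^2(\cC)$ as a subspace of the latter space.

\begin{proposition}\label{limit}
Let $k>0$ and $\al>-1$. Then $T$ extends to a self-adjoint unitary operator on $L^2(\cC)$, and under \eqref{scaling}
\[
\lim_{q\uparrow1}\|U_qHU_q^*g-Tg\|_2=0\qquad\text{for every } g\in L^2(\cC).
\]
\end{proposition}

The proof is given in Appendix A. It derives the unitarity of $T$ from Proposition \ref{pair}, and so does not rely on the results of \cite{BF1,Br}. The restriction $\log(1-q)/\log q\in2\ZZ$ of \cite[\S3]{KS} is not needed.

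\section{A multivariable $q$-analogue of the Weber--Schafheitlin integral}

We return to \eqref{pars} with independent $a$, $b$ and $c=d^2$. Its right side has the form treated in Lemma \ref{key}. There we replace $a$ by $b/(c\tau)$ and take
\[
f(x)=R_\la(x)\,R_\mu(x^{-1})\,\frac{E(ax/d)}{E(dx)},\qquad m=\la_n-\mu_1,\qquad r=|d|^{-1}.
\]
To evaluate $f(d\pt\ka)$, note that $\pt{\mu^*}$ is a permutation of $\tau\pt\mu^{-1}$. The case $\mu=0$ of this and (c) give $R_{\mu^*}(x)=R_\mu(\tau/x)$. Then \eqref{sym} gives $R_\mu(\tau\pt\ka^{-1})=R_\ka(\tau\pt\mu^{-1})$. Therefore
\[
f(d\pt\ka)=d^{|\la|-|\mu|}\,\tau^{|\ka|-|\mu|}\,\frac{E(a\pt\ka)}{E(c\pt\ka)}\,
R_\ka(\pt\la)\,R_\ka(\pt\mu^{-1}).
\]
Since $\tau^{|\ka|}\{b/(c\tau),q\}_\ka=\{b/c,q\tau\}_\ka$, we have proved the following.

\begin{proposition}
Let $a,b\in\CC$, $0<|c|<1$ and $\la,\mu\in\La$, with $|b|\,q^{\la_n-\mu_1}<|c|\tau$. Then
\begin{multline}\label{WS}
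\sum_{\nu\in\La}w(\nu)\,c^{|\nu|}\,J_a(\pt\la,\pt\nu)\,J_b(\pt\mu,\pt\nu)
=\frac{E\bigl(b\pt0/(c\tau)\bigr)}{(c\tau)^{|\mu|}\,E(q\pt0)}\\
\times\sum_{\ka\in\La^+}\ga_\ka\,\{b/c,q\tau\}_\ka\,
\frac{E(a\pt\ka)}{E(c\pt\ka)}\,R_\ka(\pt\la)\,R_\ka(\pt\mu^{-1}),
\end{multline}
and both series converge absolutely.
\end{proposition}

For generic $a$ and $b$ the last sum is, in the notation of \cite{M2},
\[
\frac{E(a\pt0)}{E(c\pt0)}\;
{}_2\Phi_1\bigl(qc\tau/b,\,c\tau;\,a\tau;\,(b/c)\pt\la,\,\pt\mu^{-1};q,t\bigr).
\]
By \eqref{pars} the left side of \eqref{WS} is entire in $a$ and $b$. For the remaining values of $b$ it is therefore the analytic continuation of the right side. A second expression is obtained by interchanging $(a,\la)$ and $(b,\mu)$. For $n=1$ and $(a,b,c)=(y^2,x^2,sxy)$ these are the two expressions in \cite[(4.7)]{KS}.

\section{The Fourier transform on $p$-adic matrices}

Keep $t$ and $b=z^2\in(0,1)$ fixed and let $q\downarrow0$. Then $P_\la$ tends to the Hall--Littlewood polynomial, $E(x)$ tends to $\prod(1-x_i)$, and the density of $\sigma$ converges uniformly. So $w$, $W$ and $\cM$ make sense at $q=0$, and \eqref{gamma}, \eqref{torus} and \eqref{binom} persist. Let $H_0$ be the unitary operator defined by \eqref{fe} with $q=0$. By \eqref{intrep}, every matrix entry of $H$ tends to the corresponding entry of $H_0$.

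Let $F$ be a non-archimedean local field with ring of integers $\oo$, prime element $\pi$, and residue field of order $1/t$. Let $\psi$ be a character of $F$ which is trivial on $\oo$ but not on $\pi^{-1}\oo$. For $m\ge n$, the Fourier transform on $m\times n$ matrices is the unitary operator
\[
(\cF f)(Y):=\int_{F^{m\times n}}f(X)\,\psi\bigl(\operatorname{tr}(Y^{\mathsf T}X)\bigr)\,dX,
\]
where $\oo^{m\times n}$ has volume $1$. A matrix of rank $n$ has elementary divisors $\pi^{\la_1},\dots,\pi^{\la_n}$ for a unique $\la\in\La$. In this way $GL_m(\oo)\times GL_n(\oo)$-invariant functions become functions on $\La$.

\begin{proposition}
Let $q=0$ and $b=t^{m-n+1}$. The invariant functions in $L^2(F^{m\times n})$ form the space $\ell^2(\La,W)$, and $\cF=H_0$ on this space.
\end{proposition}

For $m=n$, the statement that $\cF$ satisfies \eqref{fe} is the unramified functional equation of Godement and Jacquet \cite{GJ}. We include the standard argument in order to fix the normalizations.

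\begin{proof}
Put $G=GL_n(F)$ and $K=GL_n(\oo)$, with $K$ of volume $1$. Let $\chi_\la$ be the indicator function of $K\pi^\la K$. By \cite[V, \S\S2--3]{Mac}, this double coset has volume $\tau^{-|\la|}w(\la)$, and the Satake transform
\[
\chi_\la\mapsto\hat\chi_\la:=\tau^{-|\la|/2}\,t^{n(\la)}P_\la
\]
is an isomorphism from the convolution algebra spanned by the $\chi_\la$ onto the symmetric Laurent polynomials. By \eqref{gamma} and \eqref{shift} at $q=0$ we have $\hat\chi_\la=\tau^{-|\la|/2}w(\la)R_\la$.

Row reduction identifies the $GL_m(\oo)$-orbits of matrices of rank $n$ with $K\backslash G$. Since $d(Xh)=|\det h|^m\,dX$ for $h\in G$, the image of $dX$ is a multiple of $|\det g|^m\,dg$. So the measure of the orbit with label $\la$ is proportional to $t^{m|\la|}\tau^{-|\la|}w(\la)$, and hence to $W(\la)$. Also $z\tau^{1/2}=t^{m/2}$, so $\cM f$ is the Satake transform of $|\det|^{m/2}f$.

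It follows that the bounded operators
\[
(A_\la f)(X):=\int_G\chi_\la(h)\,|\det h|^{-m/2}f(Xh^{-1})\,dh
\]
satisfy $\cM A_\la f=\hat\chi_\la\,\cM f$. A change of variables gives $\cF A_\la=A_{\la^*}\cF$, and we have $\hat\chi_{\la^*}(x)=\hat\chi_\la(x^{-1})$. The indicator function $f_0$ of $\oo^{m\times n}$ is fixed by $\cF$, and $\cM f_0=1/E(zx)$ by \eqref{binom}. So if $\cM f=Q(x)/E(zx)$ with $Q$ a symmetric Laurent polynomial, then $\cM\cF f=Q(x^{-1})/E(zx)$. By \eqref{fe} this equals $\cM H_0f$. Such $f$ are dense.
\end{proof}

\appendix
\section{Proof of Proposition \ref{limit}}

We assume \eqref{scaling}, with $q$ close to $1$. We use the limits
\[
\Gamma_q(s)\to\Gamma(s),\qquad (\ep u;q)_\infty\to e^{-u},\qquad
\frac{(q^ru;q)_\infty}{(q^su;q)_\infty}\to(1-u)^{s-r}
\]
from \cite[Ch.~1]{GR}. The second is locally uniform for $u\in\CC$, and the third for $|u|<1$. The first two lemmas below give weak convergence of the operators. The third ensures that no mass is lost in the limit.

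\begin{lemma}\label{A1}
$\cJ_q(x,y):=J_b(\ep x,\ep y)/J_b(0,0)$ tends to $\cJ(x,y)$, uniformly on compact subsets of $\CC^n\times\CC^n$.
\end{lemma}

\begin{proof}
By \eqref{J},
\[
\cJ_q(x,y)=\sum_{\ka\in\La^+}\ga_\ka R_\ka(\ep x)\cdot\frac{\{0,q\}_\ka\,R_\ka(\ep y)}{[b]_\ka}.
\]
By \eqref{braces} and \eqref{gamma}, each term tends locally uniformly to the corresponding term of $\cJ$. Let $\|x\|,\|y\|\le L$. We have $|\{0,q\}_\ka|\le\tau^{-|\ka|}$ and $[b]_\ka\ge(1-b)^{|\ka|}$, and $\ep/(1-b)$ is bounded. With \eqref{bounds}, the fraction is thus at most $C^{|\ka|}$ in absolute value, where $C$ does not depend on $q$. By (a) and \eqref{binom}, the absolute values of the terms with $|\ka|=l$ add up to at most
\[
2^{-l}\sum_{|\ka|=l}\ga_\ka\,R_\ka(2CL\ep,\dots,2CL\ep)\le2^{-l}\,(2CL\ep;q)_\infty^{-n}.
\]
The last factor tends to $e^{2nCL}$, so dominated convergence applies.
\end{proof}

\begin{lemma}\label{A2}
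The function $\rho_q:=\sum_{\la\in\La}q^{-|\la|}W(\la)1_{B_\la}$ tends to $\rho$ almost everywhere on $(0,\infty)^n$. Moreover $\rho_q(x)\le C\prod_jx_j^{\al+2k(j-1)}$, with $C$ independent of $q$.
\end{lemma}

\begin{proof}
Put $\theta(u):=(1-u)(qu/t;q)_\infty/(tu;q)_\infty$. The factor of \eqref{w} with indices $i<j$ equals
\[
\frac{(t^{j-i+1},qt^{j-i};q)_\infty}{(t^{j-i},qt^{j-i-1};q)_\infty}\;\theta(q^{\la_i-\la_j}t^{j-i}).
\]
For fixed $j$, the product over $i$ of these quotients telescopes to $(t^j,qt^{j-1};q)_\infty/(t,q;q)_\infty$. Let $x\in B_\la$ with $\la\in\La$, and put $\xi_j:=q^{\la_j}/\ep$, so that $x_j\le\xi_j<x_j/q$. Using $(q^s;q)_\infty=\ep^{1-s}(q;q)_\infty/\Gamma_q(s)$ we find
\[
\rho_q(x)=\prod_{j=1}^n\frac{\Gamma_q(k)\,\xi_j^{\al+2k(j-1)}}{\Gamma_q(jk)\,\Gamma_q(\al+1+(j-1)k)}\,
\prod_{i<j}\theta(t^{j-i}\xi_i/\xi_j).
\]
The arguments of $\theta$ lie in $(0,t]$, where
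\[
0<\theta(u)=\frac{1-u}{1-tu}\cdot\frac{(qu/t;q)_\infty}{(qtu;q)_\infty}\le1.
\]
This gives the bound. Each $x\in\cC$ lies in a box with $\la\in\La$, and $\theta(t^{j-i}\xi_i/\xi_j)\to(1-x_i/x_j)^{2k}$. Hence $\rho_q(x)\to\rho(x)$. If $x_i>x_{i+1}$ for some $i$, then $x$ lies in no such box once $q$ is close to $1$, and $\rho_q(x)=0$.
\end{proof}

Let $S_N$ be the finite-dimensional space of symmetric polynomials of degree at most $N$ in each variable. It is spanned by the products of at most $N$ of the polynomials $e_r$.

\begin{lemma}\label{A3}
Let $f_p(\la):=E(q\pt\la)\,p(\pt\la)$ with $p\in S_N$. Then there is a $\tilde p\in S_N$ such that $(Hf_p)(\la)=E(q^{N+1}\pt\la)\,\tilde p(\pt\la)$ for all $\la\in\La$.
\end{lemma}

\begin{proof}
The function $f_p$ is bounded and supported on $\La^+$, so it lies in $\ell^2(\La,W)$. Further,
\[
(\cM f_p)(x)=E(q\pt0)\sum_{\ka\in\La^+}\ga_\ka\,p(\pt\ka)\,R_\ka(zx),
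\]
and this series converges for $\|x\|<1/z$. Put $Q_p(x):=E(zx)(\cM f_p)(x)$. We show by induction on $N$ that $Q_p\in S_N$. By \eqref{binom}, $Q_1$ is constant. Macdonald's operators
\[
D_r=t^{r(r-1)/2}\sum_{|I|=r}\;\prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\;\Theta_I,
\]
where $\Theta_I$ replaces $x_i$ by $qx_i$ for $i\in I$, satisfy $D_rR_\ka=e_r(\pt\ka)R_\ka$ \cite[VI, \S\S3--4]{Mac}. Hence $\cM f_{e_rp}=D_r\cM f_p$, that is,
\[
Q_{e_rp}=t^{r(r-1)/2}\sum_{|I|=r}\;\prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\;
\prod_{i\in I}(1-zx_i)\;\Theta_IQ_p .
\]
Suppose that $Q_p\in S_N$. The right side is symmetric, and its product with $\prod_{i<j}(x_i-x_j)$ is a polynomial. So it is itself a polynomial. It is $O(|x_i|^{N+1})$ as $x_i\to\infty$, and therefore lies in $S_{N+1}$. This completes the induction.

The map $p\mapsto Q_p$ is injective by the uniqueness principle, so it is a bijection of $S_N$. Since $e_n(x)^NQ_p(x^{-1})$ lies in $S_N$, it equals $Q_{p'}$ for some $p'\in S_N$. By \eqref{fe},
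\[
\cM Hf_p=Q_p(x^{-1})/E(zx)=e_n^{-N}\,\cM f_{p'}.
\]
By \eqref{shift}, $(Hf_p)(\la)$ is then a constant multiple of $f_{p'}(\la+N)=E(q^{N+1}\pt\la)\,p'(q^N\pt\la)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
The operator $T_q:=U_qHU_q^*$ is a self-adjoint contraction of $L^2((0,\infty)^n)$, and it is isometric on the range of $U_q$. For $x\in B_\la$ put $x^{(q)}:=\pt\la/\ep$, so that $\tau x_j\le x^{(q)}_j\le x_j/q$. Then $T_q$ has the kernel
\[
\rho_q(x)^{1/2}\,\cJ_q(x^{(q)},y^{(q)})\,\rho_q(y)^{1/2}.
\]
By Lemmas \ref{A1} and \ref{A2}, $(T_qg,h)\to(Tg,h)$ for all bounded $g,h$ with compact support in $(0,\infty)^n$. Hence $T$ extends to a self-adjoint contraction with range in $L^2(\cC)$, and $T_q\to T$ weakly.

Fix $N$. For $p\in S_N$ and $l\in\{0,N\}$ put
\[
G_q^lp:=U_q\bigl[\la\mapsto E(q^{l+1}\pt\la)\,p(\pt\la/\ep)\bigr],\qquad
Gp:=\rho^{1/2}e^{-e_1}p .
\]
The factor $E(q^{l+1}\pt\la)$ vanishes if $\la_n<-l$. Otherwise we can apply the inequality $0\le(u;q)_\infty\le e^{-u/\ep}$, valid for $0\le u\le1$. In both cases
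\[
0\le E(q^{l+1}\pt\la)\le\exp\bigl(-q^{l+1}\tau\,e_1(x)\bigr)\qquad(x\in B_\la).
\]
Since $\al>-1$, Lemma \ref{A2} and dominated convergence give $G_q^lp\to Gp$ in $L^2$. As $S_N$ is finite-dimensional, $G_q^l\to G$ in operator norm on $S_N$. The map $G$ is injective, so the maps $G_q^N$ are uniformly bounded below for $q$ close to $1$.

By Lemma \ref{A3}, $T_qG_q^0p=G_q^Np_q$ for some $p_q\in S_N$. Now
\[
\|G_q^Np_q\|=\|G_q^0p\|\to\|Gp\|,
\]
so the $p_q$ are bounded. Every sequence $q\uparrow1$ therefore has a subsequence along which $T_qG_q^0p$ converges in norm. Its limit must be the weak limit $TGp$. Consequently
\begin{equation}\label{dense}
T_qGp\to TGp\quad\text{in norm},\qquad \|TGp\|=\|Gp\|,
\end{equation}
for every symmetric polynomial $p$.

It remains to see that the functions $Gp$ are dense in $L^2(\cC)$. Let $g$ be orthogonal to all of them, and extend $\bar g\rho^{1/2}e^{-e_1}$ to a symmetric function $\phi$ on $(0,\infty)^n$. Then $\phi\,e^{e_1/2}$ is integrable by the Cauchy--Schwarz inequality, and all moments of $\phi$ vanish by symmetrization. The Fourier transform of $\phi$ is thus analytic in a tube around $\mathbb R^n$ and vanishes to infinite order at $0$. Hence $g=0$.

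Since the $T_q$ are contractions, \eqref{dense} extends to all of $L^2(\cC)$. So $T_q\to T$ strongly there. Being a self-adjoint isometry of $L^2(\cC)$, $T$ is unitary.
\end{proof}

\end{document}
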